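# An Exact Folk Theorem for Coalitions in Repeated Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** I characterize the payoffs that a perfect coalitional equilibrium can support, with no interiority or nondegeneracy condition on the stage game. A payoff is supported at some discount factor if and only if it is supported at all high ones, and this holds if and only if it passes two tests on the stage game. The result closes the gap between the necessary and the sufficient conditions in Ali and Liu's folk theorem, with or without transfers. I also find the sharp rate at which equilibrium payoff sets converge, and show that every characteristic function game with compact payoff sets has an equilibrium when players are patient.

## 1 Introduction

Repeated interaction can hold together arrangements that some group would overturn in a one-shot game. Ali and Liu (2026a), henceforth AL, formalize this idea with *perfect coalitional equilibrium* (PCE), a history-dependent plan that no coalition ever gains from blocking. Their main theorem places PCE payoffs between two bounds. Every player receives at least her coalitional minmax, and patient players can obtain any feasible payoff that gives everyone strictly more.

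What happens between these bounds? The question arises often in coalitional games, because a player who is left out typically receives exactly her minmax. There may even be no payoff that satisfies the strict inequalities, in which case the theorem does not say whether an equilibrium exists. This paper gives a condition that is both necessary and sufficient.

AL's roommates show what such a condition must detect. Table 1 lists their payoffs, with $\kappa$ denoting Carol's payoff from living alone.

| Who shares the room | Ann | Bella | Carol |
|---|:-:|:-:|:-:|
| Ann and Bella | 3 | 2 | $\kappa$ |
| Bella and Carol | 1 | 3 | 2 |
| Ann and Carol | 2 | 1 | 3 |
| Nobody | 1 | 1 | $\kappa$ |

*Table 1. Any pair can move in together, and any player can move out.*

In AL's version, $\kappa=1$ and each minmax is $1$. Their theorem covers neither $(3,2,1)$ nor $(1,1,1)$. They support the first with a direct construction. The second is never an equilibrium payoff, since two players who have nothing to lose would pair up.

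Now let $\kappa=4$. The minmaxes are $(1,1,4)$, so the necessary condition allows the whole segment from $(1,1,4)$ to $(3,2,4)$, while the sufficient condition is vacuous. In fact only $(3,2,4)$ can be supported. Carol always lives alone. Over the remaining arrangements Ann and Bella have identical interests, so neither can be punished without the other. Equilibrium play has aligned two players whose utilities are not equivalent.

My two tests address these two phenomena. The first discards payoffs below the minmaxes, recomputes who is aligned with whom on the payoffs that remain, and repeats. With $n$ players it stops within $n+1$ rounds. The second concerns players who receive their lowest surviving payoff and therefore cannot be threatened. It asks whether play can be ordered so that a tempted coalition always contains someone with a stake in the future. I call such an ordering a *ladder*.

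A payoff can be supported if and only if it passes both tests. The characterization also covers public and secret transfers, as well as pure-strategy subgame perfect equilibria.

Section 2 sets up the model and Section 3 states the characterization. Section 4 asks how patient the players must be. Section 5 proves existence in characteristic function games, and Section 6 concludes. Proofs not given in the text are in the Appendix.

**Related Literature:** The closest result is AL's Theorem 1. I use their model and their idea of deterring a coalition by punishing a single scapegoat. Ali and Liu (2026b) extend Abreu's (1988) optimal penal codes to PCE, describing equilibrium paths at a fixed discount factor in terms of other infinite paths. My conditions involve only the stage game.

Forges, Mertens, and Neyman (1986) show that the classical folk theorem can fail when no payoff is strictly individually rational. Fudenberg, Levine, and Takahashi (2007) find the limit set of perfect public equilibrium payoffs without full dimensionality by repeatedly passing to smaller affine spaces. My first test adapts their idea to coalitions. It also resembles Liu's (2023) removal of top coalitions from repeated matching markets.

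A limit set does not reveal which of its boundary points are attained. Fudenberg and Maskin (1990) and Thomas (1995) give conditions under which a player can be held exactly to her minmax. To my knowledge, a criterion for all payoffs and any number of players is new even for pure-strategy subgame perfect equilibrium. The successive release of players along a ladder recalls Smith's (1995) recursive condition for finitely repeated games.

The proofs use self-generation (Abreu, Pearce, and Stacchetti, 1990), Sorin's (1986) method of averaging over time, and player-specific punishments (Fudenberg and Maskin, 1986; Abreu, Dutta, and Smith, 1994). Hörner and Takahashi (2016) establish a tight square-root rate of convergence for subgame perfect equilibrium. Theorem 2 is the coalitional counterpart of their result.

## 2 Model

**The Stage Game.** The set of players is $N=\{1,\dots,n\}$. There is a nonempty set $A$ of alternatives and a payoff function $v:A\to\mathbb R^n$. Let $\mathcal V:=\operatorname{co}v(A)$. A coalition, meaning a nonempty $C\subseteq N$, can block a default $a$ and replace it by any $b\in E_C(a)$. As in AL, $a\in E_C(a)$. I write $\operatorname{aff}$ and $\operatorname{ri}$ for affine hull and relative interior, and $\gg$ for strict inequality in every coordinate.

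**Assumption 1.** For all $a$, $C$, and $z\in\mathbb R^n$, the set $\{v_C(b): b\in E_C(a),\ v_C(b)\ge z_C\}$ is bounded.

This holds whenever $v$ is bounded, and it leaves room for unlimited transfers. *AL's assumptions* are stronger: $A$ is compact and metrizable, $v$ is continuous, and $E_C$ is continuous, compact-valued, and increasing in $C$.

**Plans and Equilibrium.** A history $h$ records past alternatives and blocking coalitions. A plan $\sigma$ assigns a default $\sigma(h)$ to each history, with $v(\sigma(h))$ bounded across histories. There is no public randomization. Given a discount factor $\delta\in[0,1)$, let $U(h)$ be the normalized discounted payoff from following the defaults after $h$. The plan is a PCE if for every $h$, $C$, and $b\in E_C(\sigma(h))$, some $i\in C$ has
$$(1-\delta)v_i(b)+\delta U_i(h,b,\{C\})\le U_i(h).$$
Let $\mathcal E(\delta)$ be the set of PCE payoffs. A payoff is *supportable* if it lies in $\mathcal E(\delta)$ for some $\delta$.

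**The Benchmark.** Let $C(i)$ be the set of players whose utilities are positive affine transformations of $v_i$. Under their assumptions, AL define
$$\underline v_i^\circ:=\min_{a\in A}\ \max_{b\in E_{C(i)}(a)}v_i(b),\qquad \mathcal V_{CR}:=\{x\in\mathcal V:x\gg\underline v^\circ\}.$$
Their Theorem 1 states that every supportable $x$ satisfies $x\ge\underline v^\circ$, and that each $x\in\mathcal V_{CR}$ lies in $\mathcal E(\delta)$ for all $\delta$ close to $1$.

## 3 Exactly Which Payoffs Are Supportable?

Both tests use the following notion.

**Definition 1.** An alternative $a$ **holds $G\subseteq N$ down to** $y\in\mathbb R^n$ if, for every coalition $C\subseteq G$ and every $b\in E_C(a)$, some $i\in C$ has $v_i(b)\le y_i$.

This property depends on $y$ only through $y_G$, and it is preserved when $G$ shrinks or $y_G$ rises. Taking $C=\{i\}$ and $b=a$ shows that it implies
$$v_i(a)\le y_i\quad\text{for all }i\in G.\tag{1}$$

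### 3.1 Relative Minmaxes

Suppose that all continuation payoffs are known to lie in a nonempty set $X\subseteq\mathbb R^n$. A player is *pinned* if her payoff is constant on $X$. Let $Z_X$ be the set of pinned players. Player $i$'s *bloc* is
$$G_X(i):=\{j:\text{ for some }k\ge0\text{ and }c\in\mathbb R,\ x_j=kx_i+c\text{ for all }x\in X\}.$$
It consists of the pinned players and those aligned with $i$ on $X$. Pinned players behave myopically, so the usable defaults are
$$A_X:=\{a: v(a)\in\operatorname{aff}X\text{ and }a\text{ holds }Z_X\text{ down to }v(a)\}.$$
Player $i$'s *minmax relative to $X$* is
$$m_i(X):=\inf\{y_i: y\in\operatorname{aff}X\text{ and some }a\in A_X\text{ holds }G_X(i)\text{ down to }y\},$$
with $\inf\emptyset=+\infty$. Only the default is confined to $A_X$; a block may lead outside it. The payoffs that survive are
$$\Psi(X):=\{x\in\operatorname{co}v(A_X):x\ge m(X)\},\qquad\Psi(\emptyset):=\emptyset.$$
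Set $X^0:=\mathbb R^n$, $X^{k+1}:=\Psi(X^k)$, and $X^*:=X^{n+1}$.

**Lemma 1.** *The set $X^*$ is convex, satisfies $\Psi(X^*)=X^*$, and contains every $X$ with $X\subseteq\Psi(X)$.*

*Proof.* The set $\Psi(X)$ is convex and depends only on $\operatorname{aff}X$. Shrinking $X$ enlarges $Z_X$ and every bloc, so it shrinks $A_X$ and raises $m(X)$. Thus $\Psi$ is monotone. It follows that the sets $X^k$ decrease, and that each contains every $X$ with $X\subseteq\Psi(X)$. If $\operatorname{aff}X^k=\operatorname{aff}X^{k+1}$ for some $k\le n$, the sequence is constant from $X^{k+1}$ on. Otherwise the dimension falls $n+1$ times and $X^*$ is empty. ∎

The first round yields the feasible and weakly individually rational payoffs. For the roommates with $\kappa=4$, this is the segment described in the introduction. On it Carol is pinned and the other two are aligned, so the second round leaves only $(3,2,4)$.

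### 3.2 Ladders

Player $i$'s *floor* is $\omega_i:=\inf\{x_i:x\in X^*\}$. For $x\in X^*$, let $J(x):=\{i:x_i=\omega_i\}$.

A player at her floor cannot be threatened. But if she is paid less than her floor today, she must be promised more than her floor from tomorrow on. She can then serve as a scapegoat, which makes further alternatives enforceable.

**Definition 2.** Let $x\in\mathbb R^n$ and $J\subseteq N$. A **ladder for $(x,J)$** is a finite list of alternatives $a^1,\dots,a^r$, its *rungs*, such that:

(a) $x$ is a convex combination of $v(a^1),\dots,v(a^r)$ with strictly positive weights;

(b) each $a^\ell$ holds $J_\ell$ down to $x$, where $J_1:=J$ and $J_{\ell+1}:=\{i\in J_\ell:v_i(a^\ell)=x_i\}$.

A ladder for $(x,J)$ is also one for $(x,J')$ whenever $J'\subseteq J$.

The order of the rungs matters. Take the Prisoner's Dilemma with $v(EE)=(2,2)$, $v(ES)=(-1,3)$, $v(SE)=(3,-1)$, and $v(SS)=(0,0)$, in which both floors are $0$. For $x=(0,8/3)$, the list $ES,EE$ is a ladder for $(x,\{1\})$, whereas $EE,ES$ is not. For $x=(0,0)$ and $J=\{1,2\}$ there is no first rung, because the pair can always move to $EE$.

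### 3.3 The Characterization

**Theorem 1.** *For every $x\in\mathbb R^n$, the following are equivalent:*

*(a) $x\in\mathcal E(\delta)$ for some $\delta\in[0,1)$;*

*(b) $x\in\mathcal E(\delta)$ for all $\delta$ sufficiently close to $1$;*

*(c) $x\in X^*$ and there is a ladder for $(x,J(x))$.*

*The ladder can be taken to have at most $2n+1$ rungs. Moreover, every point of $\operatorname{ri}X^*$ is supportable.*

A ladder suffices even though an underpaid player's initial stake may be tiny. The rung that underpays her can be repeated until her stake exceeds any one-period gain from blocking. When players are patient, these repetitions move continuation payoffs very little, so the later rungs can still deliver what has been promised. If she is made a scapegoat, play restarts at $x$, which already gives her the lowest possible payoff.

The theorem settles when equilibria exist, and it contains AL's result.

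**Corollary 1.**

*(a) If $X^*$ is empty, no PCE exists at any $\delta$. Otherwise a PCE exists for all $\delta$ close to $1$.*

*(b) If $x\in X^*$ and $x_i>m_i(X^*)$ for every player not pinned on $X^*$, then $x$ is supportable.*

*(c) Under AL's assumptions, $X^*\subseteq\{x\in\mathcal V:x\ge\underline v^\circ\}$. If $\mathcal V_{CR}\neq\emptyset$, the two sets are equal and $m(X^*)=\underline v^\circ$.*

For the roommates with $\kappa=1$, part (c) gives $X^*=\mathcal V$. At any feasible $x\ne(1,1,1)$, at most one player is at her floor. If there is such a player, every arrangement used to generate $x$ leaves her alone and so holds her down to $1$. The supportable set is therefore exactly $\mathcal V\setminus\{(1,1,1)\}$.

### 3.4 Individual Deviations and Transfers

Three other settings fit the model of Section 2. In each, I add the default to every $E_C$ and call a coalition *powerless* if it can choose nothing else.

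*Individual deviations.* Take a strategic form game with bounded payoffs. Let each player change her own action, and make all larger coalitions powerless.

*Public transfers.* In AL's game with transfers, a default is a pair $(a,T)$, where $T$ is a matrix of nonnegative payments. Player $i$'s payoff $u_i(a,T)$ is the bounded payoff $v_i(a)$ plus her net receipts. A blocking coalition $C$ chooses $b\in E_C(a)$ and its own payments, while outsiders' payments are determined by $C$ and $T$. Treat the pairs $(a,T)$ as alternatives.

*Secret transfers.* Here plans must be *public*: they cannot depend on payments within a blocking coalition that belongs to a given family $\mathcal S$ of non-singleton coalitions. Following AL, add for each $C\in\mathcal S$ a fictitious player with payoff $\sum_{i\in C}u_i$, and give her the moves of $C$. Make $C$ powerless, along with every non-singleton coalition that contains a fictitious player.

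**Corollary 2.** *Applied to these three stage games, Theorem 1 characterizes, respectively, pure-strategy subgame perfect equilibrium payoffs, PCE payoffs with public transfers, and (after deleting the fictitious coordinates) public PCE payoffs with secret transfers.*

This closes the corresponding gaps in AL's Theorems 4 and 5.

## 4 How Much Patience Is Needed?

The threshold discount factor in Theorem 1 depends on the payoff. The next result gives a uniform bound.

**Theorem 2.** *Suppose $v$ is bounded and $X^*$ is nonempty. There is a constant $K$ such that, for all $\delta$ close to $1$, every point of $X^*$ is within $K\sqrt{1-\delta}$ of $\mathcal E(\delta)$. This order cannot be improved, even in games with three players and three alternatives that satisfy AL's assumptions and have $\mathcal V_{CR}\neq\emptyset$.*

Since $\mathcal E(\delta)\subseteq X^*$, the equilibrium payoff sets converge to the closure of $X^*$ in the Hausdorff distance. To see where the square root comes from, consider a payoff at distance $\rho$ from the boundary. There is room for a minmaxing phase whose discounted length is of order $\rho$, during which the scapegoat's flow loss is at least of order $\rho$. The product must outweigh a gain of order $1-\delta$.

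In some games the limit is reached at a discount factor below $1$. When $A$ is finite, $X^*$ is a polytope, and its vertices determine whether this happens.

**Theorem 3.** *Suppose $X^*$ is a nonempty polytope. The following are equivalent:*

*(a) every point of $X^*$ is supportable;*

*(b) $\mathcal E(\delta)=X^*$ for all $\delta$ close to $1$;*

*(c) for each vertex $x$ of $X^*$, some alternative $a$ holds $J(x)$ down to $x$ and satisfies $x+t(x-v(a))\in X^*$ for some $t>0$.*

## 5 An Application to Characteristic Function Games

Suppose each coalition $C$ has a compact set $Y(C)\subseteq\mathbb R^C$ of payoffs that it can secure by forming. This set is nonempty for singletons. An alternative is a pair $(\pi,u)$, where $\pi$ is a partition of $N$ and $u_C\in Y(C)$ for each cell $C$ of $\pi$. Its payoff is $u$.

I require only that blockers form at least one group of their own:
$$\text{if }b\in E_C(a)\text{ and }b\ne a,\text{ then some cell of }b\text{ is contained in }C.\tag{2}$$
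This class includes roommate problems, hedonic games, and finite many-to-one matching markets with arbitrary complementarities and peer effects.

**Proposition 1.** *Every such game has a PCE for all $\delta$ close to $1$.*

AL obtain existence when the core or $\mathcal V_{CR}$ is nonempty. Both can be empty, as happens when a fourth player who prefers solitude joins the original roommates. Liu, Wang, and Zhang (2025) prove existence for job matching with wages and short-lived workers. Proposition 1 needs no transfers and no balancedness condition.

The proof merges aligned players who gain by forming a group and treats them as a unit from then on. When no merger remains, every group that could gain has two members with misaligned interests, and either can be made a scapegoat.

## 6 Conclusion

Two features of the stage game determine which payoffs can be sustained against coalitions. Relative minmaxes account for the alignment of interests that equilibrium itself creates. Ladders determine when players can be held to their lowest payoffs. Together they turn AL's folk theorem into an equivalence.

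Like AL, I assume that plans are pure and that blocking coalitions are observed. I do not characterize the supportable payoffs when players can mix privately or block anonymously.

## A Appendix

I begin with two standard facts. Call a bounded set $W\subseteq\mathbb R^n$ *self-generating* if for each $x\in W$ there are $a\in A$ and $w\in W$ with the following properties. First, $x=(1-\delta)v(a)+\delta w$. Second, each block $(C,b)$ with $b\in E_C(a)$ is *deterred*, meaning that
$$(1-\delta)v_i(b)+\delta w'_i\le x_i\quad\text{for some }i\in C\text{ and }w'\in W.\tag{3}$$

**Lemma 2.** *A self-generating set is contained in $\mathcal E(\delta)$. The set of continuation values of a PCE is self-generating.*

*Proof.* Use $W$ as a set of states. In state $x$, prescribe $a$. Move to the corresponding $w'$ after a block $(C,b)$, and to $w$ after any other outcome. Default payoffs are bounded because $v(a)=(x-\delta w)/(1-\delta)$. Since $W$ is bounded, iterating the decomposition shows that the value of state $x$ is $x$. By (3), the plan is a PCE. The second statement follows from the definition of a PCE. ∎

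**Lemma 3.** *Let $x=\sum_t\alpha_ty^t$, where $(y^t)$ is a bounded finite or countable family and the weights $\alpha_t$ are positive and sum to one. Then $x\in\operatorname{ri}\operatorname{co}\{y^t\}$.*

*Proof.* Otherwise $x$ and the convex hull can be properly separated (Rockafellar, 1970, Theorem 11.3). That is, some $\mu$ satisfies $\mu\cdot y^t\le\mu\cdot x$ for all $t$, strictly for at least one. Taking the weighted sum gives a contradiction. ∎

I also use the following *prolongation property* of a convex set $H$. If $x\in\operatorname{ri}H$ and $y\in H$, then $x=\theta y+(1-\theta)y'$ for some $\theta\in(0,1)$ and $y'\in H$.

### A.1 Proof of Theorem 1

**Preliminary Results.** The first lemma reduces self-generation of a polytope to conditions that do not involve $\delta$.

**Lemma 4.** *Let $Q\subseteq\mathbb R^n$ be finite and nonempty, and put $z_i:=\min_{q\in Q}q_i$. Suppose that for each $q\in Q$ there are $a^q\in A$ and $t_q>0$ such that*

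*(i) $\hat q:=q+t_q(q-v(a^q))\in\operatorname{co}Q$, and*

*(ii) $a^q$ holds $\{i:q_i=z_i\}$ down to $z$.*

*Then $\operatorname{co}Q\subseteq\mathcal E(\delta)$ for all $\delta$ close to $1$.*

*Proof.* I show that $\operatorname{co}Q$ is self-generating. Write $x\in\operatorname{co}Q$ as a convex combination of $Q$, and choose $q$ with weight at least $1/|Q|$. Prescribe $a^q$. With $\tau:=(1-\delta)/\delta$, the required continuation is
$$w=(1+\tau)x-\tau v(a^q)=(1+\tau)x-\frac{\tau(1+t_q)}{t_q}\,q+\frac{\tau}{t_q}\,\hat q.$$
The coefficients sum to one. After $x$ is expanded, they are nonnegative provided that $\tau(1+t_q)/t_q\le1/|Q|$. In that case $w\in\operatorname{co}Q$.

Consider a block $(C,b)$. If $v_i(b)\le z_i$ for some $i\in C$, then (3) holds with any $w'\in Q$ that has $w'_i=z_i$.

Otherwise $v_C(b)\gg z_C$. By (ii), some $i\in C$ has $q_i>z_i$, and hence $x_i-z_i\ge(q_i-z_i)/|Q|>0$. Assumption 1, applied to the finitely many pairs $(a^q,C)$, gives a constant $M$ with $v_i(b)-z_i\le M$ for all such blocks. So (3) holds with $w'_i=z_i$ once $(1-\delta)M\le(q_i-z_i)/|Q|$.

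These are finitely many restrictions on $\delta$, and each holds near $1$. ∎

Call a finite nonempty set $F\subseteq\mathbb R^n$ *laddered* if for each $p\in F$ there is a ladder for $(p,J_F(p))$, where
$$J_F(p):=\{i:p_i=\min\nolimits_{p'\in F}p'_i\}.$$
Adding points to $F$ can only shrink $J_F(p)$, so it preserves the ladders of the existing points.

**Lemma 5.** *If $F$ is laddered, then $F\subseteq\mathcal E(\delta)$ for all $\delta$ close to $1$.*

*Proof.* Let $z$ be the coordinatewise minimum of $F$. Fix $p\in F$, with ladder $a^1,\dots,a^r$ and sets $J_1,\dots,J_{r+1}$. Note that $p$ and $z$ agree on $J_1$. Let $H_p:=\operatorname{co}\{v(a^1),\dots,v(a^r)\}$. Define
$$q^1:=p,\qquad q^{\ell+1}:=q^\ell+\varepsilon_\ell\,(q^\ell-v(a^\ell))\quad(\ell=1,\dots,r).$$
I claim that the numbers $\varepsilon_\ell>0$ can be chosen in turn so that, for $\ell=1,\dots,r+1$,
$$q^\ell\in\operatorname{ri}H_p,\qquad q^\ell\ge z,\qquad\{i:q^\ell_i=z_i\}=J_\ell.\tag{4}$$
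For $\ell=1$ this follows from Lemma 3. Suppose it holds at $\ell$. For $i\in J_\ell$, inequality (1) gives $v_i(a^\ell)\le z_i$. So $q_i^{\ell+1}\ge z_i$, with equality exactly when $i\in J_{\ell+1}$. For small $\varepsilon_\ell$, the other coordinates remain strictly above $z$, and $q^{\ell+1}\in\operatorname{aff}H_p$ remains in $\operatorname{ri}H_p$. This proves (4).

Let $\bar q:=q^{r+1}$, and put $s^\ell:=\bar q+\eta(v(a^\ell)-\bar q)$ for $\ell=1,\dots,r$. Each player $i\in J_{r+1}$ receives $z_i$ from every rung. So for small $\eta\in(0,1)$, we have $s^\ell\ge z$ with equality exactly on $J_{r+1}$. Moreover,
$$s^\ell+\frac{\eta}{1-\eta}\,(s^\ell-v(a^\ell))=\bar q\in\operatorname{co}\{s^1,\dots,s^r\},\tag{5}$$
where the inclusion holds because $\bar q\in H_p$.

Let $Q$ collect the points $q^1,\dots,q^r,s^1,\dots,s^r$ over all $p\in F$. It contains $F$, and its coordinatewise minimum is $z$. Assign $a^\ell$ to both $q^\ell$ and $s^\ell$; if a point arises more than once, use any one of its assignments. Condition (i) of Lemma 4 follows from the definition of $q^{\ell+1}$ and from (5). Condition (ii) holds because $a^\ell$ holds $J_\ell$, and therefore also $J_{r+1}$, down to $z$. Lemma 4 completes the proof. ∎

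Next I construct punishments inside a nonempty $X^*$. Write $Z$, $G(i)$, $A^*$, and $m$ for $Z_{X^*}$, $G_{X^*}(i)$, $A_{X^*}$, and $m(X^*)$. Let $L:=\operatorname{aff}X^*$ and $H:=\operatorname{co}v(A^*)$. By Lemma 1,
$$X^*=\{x\in H:x\ge m\}\subseteq H\subseteq L.$$
For $i\notin Z$, project the $i$th coordinate vector orthogonally onto the linear space parallel to $L$. Write the projection as $\lambda_id^i$, with $\lambda_i>0$ and $\|d^i\|=1$. Then $y_i-y'_i=\lambda_i\,d^i\cdot(y-y')$ for all $y,y'\in L$. Hence for $i,j\notin Z$, we have $j\in G(i)$ if and only if $d^i=d^j$.

Suppose that the closed ball in $L$ with center $x$ and radius $3\rho>0$ lies in $X^*$. For $i\notin Z$, define
$$p^i:=x-\rho d^i,\qquad y^i:=x-2\rho d^i,$$
and let $F(x,\rho):=\{x\}\cup\{p^i:i\notin Z\}$. For $i,j\notin Z$,
$$x_j-p^j_j=\rho\lambda_j,\qquad p^i_j-p^j_j=\rho\lambda_j(1-d^i\cdot d^j).\tag{6}$$
Since $x-3\rho d^i\in X^*$, we have $m_i<y^i_i$. So some $a^i\in A^*$ holds $G(i)$ down to a point $y\in L$ with $y_i<y^i_i$. By the definition of a bloc, $y_j\le y^i_j$ for all $j\in G(i)$. Together with (1), this gives
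$$a^i\text{ holds }G(i)\text{ down to }y^i,\quad\text{and}\quad v_j(a^i)\le y^i_j=p^i_j-\rho\lambda_j\ \text{ for }j\in G(i)\setminus Z.\tag{7}$$

**Lemma 6.** *The set $F:=F(x,\rho)$ is laddered. In particular, every point of $\operatorname{ri}X^*$ belongs to a laddered set.*

*Proof.* By (6), $J_F(x)=Z$ and $J_F(p^i)=G(i)$. Each alternative in $A^*$ holds $Z$ down to every point of $L$. So any representation of $x$ as a positive convex combination of points of $v(A^*)$ gives a ladder for $(x,Z)$.

We have $p^i\in\operatorname{ri}H$. By prolongation, $p^i$ is a positive convex combination of $v(a^i)$ and finitely many further points of $v(A^*)$. List $a^i$ first. By (7), it holds $G(i)$ down to $p^i$ and leaves $J_2=Z$. The remaining rungs hold $Z$ down to $p^i$. ∎

**Proof of Theorem 1.** That (b) implies (a) is immediate. The rest has three parts.

*Part 1: Every continuation value of a PCE lies in $X^*$.*

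Let $W$ be the set of continuation values of a PCE $\sigma$. By Lemma 1, it suffices to show that $W\subseteq\Psi(W)$.

If $h'$ follows $h$ when nobody blocks, then $v(\sigma(h))=(U(h)-\delta U(h'))/(1-\delta)\in\operatorname{aff}W$. Each $i\in Z_W$ has continuation value $v_i(\sigma(h))$ at every history, so she gains from a block exactly when it raises her current payoff. Thus $\sigma(h)$ holds $Z_W$ down to $v(\sigma(h))$, and every default lies in $A_W$. It follows that $W\subseteq\operatorname{co}v(A_W)$, by Lemma 3 if $\delta>0$ and directly if $\delta=0$.

Fix $i$. Choose histories $h^k$ such that $U(h^k)$ converges to a point $\underline u\in\operatorname{aff}W$ with $\underline u_i=\inf_{w\in W}w_i$. Then $w_j\ge\underline u_j$ for all $w\in W$ and $j\in G_W(i)$. Put
$$\xi^k:=\frac{U(h^k)-\delta\underline u}{1-\delta}\in\operatorname{aff}W.$$
Suppose that $C\subseteq G_W(i)$ and $b\in E_C(\sigma(h^k))$ satisfy $v_C(b)\gg\xi^k_C$. This block gives each $j\in C$ more than $(1-\delta)\xi^k_j+\delta\underline u_j=U_j(h^k)$, which is impossible in a PCE. So $\sigma(h^k)$ holds $G_W(i)$ down to $\xi^k$. Therefore $m_i(W)\le\lim_k\xi^k_i=\underline u_i$, as required.

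*Part 2: (a) implies (c), with at most $2n+1$ rungs.*

Take a PCE with payoff $x$, path $(a^t)_{t\ge0}$, and on-path values $w^t$. By Part 1, $x\in X^*$ and every continuation value is at least $\omega$. If $\delta=0$, then $a^0$ alone is a ladder. So assume $\delta>0$.

Put $I_0:=J(x)$ and $I_{t+1}:=\{i\in I_t:v_i(a^t)=x_i\}$. Since $w^t=(1-\delta)v(a^t)+\delta w^{t+1}$, induction gives $w^t_i=x_i=\omega_i$ for all $i\in I_t$. A block at date $t$ by $C\subseteq I_t$ with $v_C(b)\gg x_C$ would therefore be profitable. Hence $a^t$ holds $I_t$ down to $x$.

Let $D$ be the set of dates with $I_{t+1}\ne I_t$, so that $|D|\le n$. By Lemma 3, $x\in\operatorname{ri}\operatorname{co}\{v(a^t):t\ge0\}$. If $D$ is nonempty, apply prolongation to the average of $v(a^t)$ over $D$, and then Carathéodory's theorem to the other endpoint. If $D$ is empty, apply Carathéodory's theorem to $x$. In both cases $x$ is a positive convex combination over a set of at most $2n+1$ dates that includes $D$.

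List these dates chronologically. Omitting dates outside $D$ does not change the sets $I_t$ at the retained dates, so the resulting list of alternatives is a ladder.

*Part 3: (c) implies (b), and every point of $\operatorname{ri}X^*$ is supportable.*

The second claim follows from Lemmas 5 and 6. Now let $x$ satisfy (c). Since $\operatorname{ri}X^*$ is dense in $X^*$, for each $i\notin J(x)$ it contains a point whose $i$th coordinate is below $x_i$. By Lemma 6, that point belongs to a laddered set $F^i$. Let
$$F:=\{x\}\cup\bigcup_{i\notin J(x)}F^i.$$
The points of each $F^i$ keep their ladders. Also $J_F(x)\subseteq J(x)$, so the ladder in (c) serves for $x$. Thus $F$ is laddered, and Lemma 5 gives (b). ∎

### A.2 Proofs of Corollaries 1 and 2

**Proof of Corollary 1.** Part (a) holds because a nonempty convex subset of $\mathbb R^n$ has a nonempty relative interior.

For (b), the constraints of pinned players hold throughout $L$, and the others are slack at $x$. So $X^*$ contains a neighborhood of $x$ in $H$. Suppose $x_i=\omega_i$ for some $i\notin Z$. Then $x$ minimizes the $i$th coordinate locally on the convex set $H$, and hence globally. By (1), $m_i\ge\inf_{a\in A^*}v_i(a)=x_i$, a contradiction. Thus $J(x)=Z$, and any positive representation of $x$ over $v(A^*)$ gives a ladder.

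For (c), let $R:=\{x\in\mathcal V:x\ge\underline v^\circ\}$. We have $C(i)\subseteq G_{\mathcal V}(i)$. For $y\in\operatorname{aff}\mathcal V$, equivalence of utilities and monotonicity of $E_C$ imply that $a$ holds $C(i)$ down to $y$ exactly when $\max_{b\in E_{C(i)}(a)}v_i(b)\le y_i$. Hence $m(\mathcal V)\ge\underline v^\circ$, and
$$X^*=\Psi(X^*)\subseteq\Psi(\mathcal V)\subseteq R.$$
If $\mathcal V_{CR}$ is nonempty, no player has constant utility. Then $A_{\mathcal V}=A$, $G_{\mathcal V}(i)=C(i)$, and $m(\mathcal V)=\underline v^\circ$. Also $\operatorname{aff}R=\operatorname{aff}\mathcal V$, because $\mathcal V_{CR}$ is open in $\mathcal V$. Thus $\Psi(R)=\Psi(\mathcal V)=R$, and Lemma 1 gives $R\subseteq X^*$. Finally, $m(X^*)=m(R)=m(\mathcal V)$. ∎

**Proof of Corollary 2.** Assumption 1 holds in all three games. With transfers, the reason is that at each default the total payoff of a blocking coalition is bounded above. A block that leaves the default unchanged is deterred by $w'=w$. By Lemma 2, adding such blocks does not affect equilibrium payoffs. This proves the case of public transfers.

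With individual deviations, a changed action profile identifies the deviator. So (3) is the usual one-shot deviation constraint, and self-generation is the usual condition for pure-strategy subgame perfect equilibrium.

With secret transfers, consider a block by $C\in\mathcal S$ under a public plan. Internal payments can divide the coalition's current payoff arbitrarily without changing the continuation $w'$. So the block is unprofitable for every such division exactly when
$$\sum_{i\in C}\big[(1-\delta)u_i+\delta w'_i\big]\le\sum_{i\in C}x_i.$$
This is (3) for the fictitious player. The continuation values of a public PCE, with the sums appended, are therefore self-generating in the enlarged game.

Conversely, take the continuation values of a PCE of the enlarged game. The displayed inequality does not involve internal payments, so $w'$ can be selected independently of them. The plan built in Lemma 2 is then a public PCE of the original game. ∎

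### A.3 Proof of Theorem 2

*Part 1: The upper bound.*

If $X^*$ is a single point, the claim follows from Theorem 1. Otherwise some player is not pinned. I keep the notation of Section A.1. Let $M$ bound $|u_j-u'_j|$ over all $j$ and all $u,u'\in\mathcal V$. Let $\gamma>0$ be the smallest of the numbers $\lambda_j$, for $j\notin Z$, and $\lambda_j(1-d^i\cdot d^j)$, for $i,j\notin Z$ with $d^i\ne d^j$. Put
$$s:=\sqrt{2(n+2)(1-\delta)},\qquad\rho:=Ms/\gamma,\qquad\eta:=(n+1)(1-\delta).$$
Take $\delta$ high enough that $s\le1$, so that $\eta<1$ and $1-\delta\le s/2$. Let $T$ be the least integer with $\theta:=1-\delta^T\ge s/2$. Then $\theta\le s$, and so
$$\theta M\le\gamma\rho,\qquad\theta\gamma\rho\ge(n+2)(1-\delta)M.\tag{8}$$

I claim that $x\in\mathcal E(\delta)$ whenever the closed ball in $L$ of radius $3\rho$ about $x$ lies in $X^*$. Take $p^i$, $y^i$, and $a^i$ as in (6) and (7). Let $W\subseteq H$ consist of:

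- *regular states* $(1-\eta)p+\eta g$, for $p\in F(x,\rho)$ and $g\in H$;
- *punishment states* $q^{i,t}:=\delta^tp^i+(1-\delta^t)v(a^i)$, for $i\notin Z$ and $1\le t\le T$.

The regular states include $F(x,\rho)$. It suffices to show that $W$ is self-generating. All defaults will lie in $A^*$, so blocks by coalitions within $Z$ are deterred by any continuation in $W$. For $j\notin Z$ and any $b\in A$, (7) and (8) give
$$(1-\delta)v_j(b)+\delta q^{j,T}_j\le q^{j,T}_j+(1-\delta)M\le p^j_j-\theta\gamma\rho+(1-\delta)M\le p^j_j-\eta M.\tag{9}$$

**Regular states.** Let $u=(1-\eta)p+\eta g$. By Carathéodory's theorem, $g$ has a representation over $v(A^*)$ in which some $v(a)$ has weight at least $1/(n+1)$. Prescribe $a$. Then $\eta g-(1-\delta)v(a)=n(1-\delta)g'$ for some $g'\in H$, and the required continuation is
$$\frac{1-\eta}{\delta}\,p+\frac{n(1-\delta)}{\delta}\,g'.$$
This is a convex combination with weight at least $1-\eta$ on $p\in H$, so it is a regular state. For each $j\notin Z$, we have $u_j\ge p_j-\eta M\ge p^j_j-\eta M$. By (9), every block that involves such a $j$ is deterred.

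**Punishment states.** Let $u=q^{i,t}$. Prescribe $a^i$ with continuation $q^{i,t-1}$, where $q^{i,0}:=p^i$. Consider a block $(C,b)$. If $C$ contains some $j\notin G(i)$, then (6) and (8) give $u_j\ge p^i_j-\theta M\ge p^j_j$, and (9) applies.

If instead $C\subseteq G(i)$, then by (7) some $j\in C$ has $v_j(b)\le y^i_j$. Use the continuation $q^{i,T}$. If $j\in Z$, then $y^i_j=q^{i,T}_j=u_j$. Otherwise (7) and (8) give $y^i_j\le p^i_j-\gamma\rho\le u_j$ and $q^{i,T}_j\le u_j$. In both cases (3) holds. This proves the claim.

Finally, fix a closed ball in $L$, with center $x^\circ$ and radius $\rho^\circ>0$, that lies in $X^*$. Take $\delta$ high enough that $3\rho\le\rho^\circ$. For any $x\in X^*$, convexity places the ball of radius $3\rho$ about $x+(3\rho/\rho^\circ)(x^\circ-x)$ inside $X^*$. Its center lies in $\mathcal E(\delta)$ and is within $3\rho\operatorname{diam}(X^*)/\rho^\circ$ of $x$. This distance is a constant multiple of $\sqrt{1-\delta}$.

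*Part 2: The order cannot be improved.*

Let $A=\{a^1,a^2,a^3\}$, with
$$v(a^1)=(0,1,-1),\qquad v(a^2)=(0,0,0),\qquad v(a^3)=(2,1,1).$$
Players 2 and 3 can each move from any default to $a^2$. Player 1 can move from $a^2$ to $a^3$. No other individual move changes the default, and a coalition has exactly the moves of its members.

AL's assumptions hold, no two utilities are equivalent, $\underline v^\circ=0$, and $(2,1,1)\in\mathcal V_{CR}$. By Corollary 1, $X^*=\{x\in\mathcal V:x\ge0\}$, which contains the origin. Every feasible payoff satisfies $x_1=x_2+x_3$.

Suppose $\mathcal E(\delta)$ is nonempty, and let $\beta:=\inf\{x_1:x\in\mathcal E(\delta)\}$. Take a PCE with payoff $x$. Since $x_3\ge0$, there is a first date $t\ge0$ at which the default is not $a^1$. Let $w\in\mathcal E(\delta)$ be the value at that date. Player 1 can then choose $a^3$, so $w_1\ge2(1-\delta)+\delta\beta$. Also $x_1\ge x_2\ge1-\delta^t$. Hence
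$$x_1=\delta^tw_1\ge(1-x_1)\,[\,2(1-\delta)+\delta\beta\,].$$
Letting $x_1\to\beta$ and rearranging gives $\beta^2\ge(1-\delta)(1-\beta)(2-\beta)$. Therefore $\beta\ge\min\{1/3,\sqrt{1-\delta}\}$, and the origin is at least this far from $\mathcal E(\delta)$. ∎

### A.4 Proof of Theorem 3

That (b) implies (a) is immediate. If (c) holds, apply Lemma 4 to the vertices of $X^*$, whose coordinatewise minimum is $\omega$. Together with $\mathcal E(\delta)\subseteq X^*$, this gives (b).

Suppose (a) holds. Let $a$ be the first default of a PCE that supports a vertex $x$. As in Part 2 of the proof of Theorem 1, $a$ holds $J(x)$ down to $x$. If $\delta>0$, the next continuation value is $x+\frac{1-\delta}{\delta}(x-v(a))$, and it lies in $X^*$. If $\delta=0$, then $v(a)=x$. Thus (c) holds. ∎

### A.5 Proof of Proposition 1

By Lemma 1 and Corollary 1, it suffices to find a nonempty $X$ with $X\subseteq\Psi(X)$.

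A *group* is a pair $(C,y)$ with $y\in Y(C)$. It *improves on* $u\in\mathbb R^n$ if $y\gg u_C$. Call an alternative $(\pi,u)$ *rigid* if there is a vector $e\gg0$ in $\mathbb R^n$ such that, for every group $(C,y)$ that improves on $u$:

- $C$ is a union of cells of $\pi$;
- $y_S-u_S$ is a multiple of $e_S$ for each cell $S\subseteq C$.

Any alternative whose cells are singletons is rigid. Choose a rigid alternative $a^0=(\pi,u)$ with the fewest cells.

For each cell $S$, replace $u_S$ by $u_S+te_S$, where $t\ge0$ is the largest number for which this vector lies in the compact set $Y(S)$. A group that improves on the new payoff also improves on the old one, so $a^0$ remains rigid with the same $e$. By the choice of $t$, every improving group now spans at least two cells.

For each improving group $(C,y)$, let $a^{C,y}$ be obtained from $a^0$ by merging the cells in $C$ and paying $y$ to $C$. Let $B$ consist of $a^0$ and all these alternatives, and put $X:=\operatorname{co}v(B)$. Then $u\in X$, and $x\ge u$ for all $x\in X$.

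*Part 1: No improving group lies within a bloc $G_X(i)$.*

Suppose that $(C,y)$ does. Each $j\in C$ has a constant $k_j\ge0$ with $x_j-u_j=k_j(x_i-u_i)$ on $X$. Since $y\gg u_C$, it follows that $x_C-u_C$ is a multiple of $y-u_C$ for every $x\in X$.

Let $(D,y')$ improve on $v(a^{C,y})$. It also improves on $u$, so $D$ is a union of cells of $\pi$ and $x:=v(a^{D,y'})\in X$. We have $x_j>u_j$ exactly when $j\in D$. Because $x_C-u_C$ is a multiple of a strictly positive vector, $D$ either contains $C$ or is disjoint from it. In the former case, $y'_C-y$ is a multiple of $y-u_C$.

Thus $a^{C,y}$ is rigid, with $e_C$ replaced by $y-u_C$. It has fewer cells than $a^0$, a contradiction.

*Part 2: $X\subseteq\Psi(X)$.*

Let $a\in B$, $C\subseteq G_X(i)$, and $b\in E_C(a)$ with $b\neq a$. By (2), $b$ has a cell $S\subseteq C$. By Part 1, the group $(S,v_S(b))$ does not improve on $u$. So some $j\in S$ has $v_j(b)\le u_j\le v_j(a)$. Hence every $a\in B$ holds every bloc down to $v(a)$.

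Since each bloc contains $Z_X$, this gives $B\subseteq A_X$. Taking $a=a^0$ gives $m(X)\le u$. Therefore $X\subseteq\Psi(X)$. ∎
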